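\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\title{Monotone observables in the covariant Hamiltonian formalism
for interacting scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}{\bf Abstract}\end{center}
We determine the form of all local monotonicity formulas for scalar fields
with an indecomposable polynomial interaction, on any space-time of dimension
at least three. A current may depend smoothly on derivatives of any finite
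order, with no growth condition. If its divergence is nonnegative on all
solutions, then it is locally an algebraic observable $(n-1)$-form of the
multisymplectic formalism, up to an exact form. Thus the first order multiplier
method of Friedrichs and Morawetz is complete. We then consider arbitrary
finite families of polynomial observable functionals for the defocusing wave
equation with an odd power. We show that the evolution laws of such a family
can exclude blow-up if and only if the equation is energy-subcritical.

\section{Introduction}
In the covariant Hamiltonian description of a field theory on an
$n$-dimensional space-time, an observable is obtained by integrating an
$(n-1)$-form $F$ over a slice. H\'elein and Kouneiher \cite{HK} studied which
forms deserve this name. On the finite dimensional Lepage--Dedecker phase space
their two definitions lead to the same class, the {\em algebraic observable}
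forms. To compare different slices they use {\em dynamical} observables, for
which $dF=0$ along solutions. They point out, after Kijowski \cite{Kij} and
Goldschmidt and Sternberg \cite{GS}, that an interacting field has very few of
these.

Two slices can also be compared when we only have $dF\geq0$. Such {\em monotone}
observables are plentiful, and much of the large data theory of the equation
\begin{equation}\label{eq}
\Box u=\nabla V(u)
\end{equation}
rests on them. The classical ones come from the method of Friedrichs \cite{Fri}
and Morawetz \cite{Mor}, in which (\ref{eq}) is multiplied by an expression
$Y-X^\mu\partial_\mu u$ of first order. They live on the finite dimensional
phase space. Does this space miss any? For linear equations it does, and higher
order currents are an effective tool there \cite{AB}. For nonlinear equations a
formula controlling higher derivatives would bear directly on global
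regularity, and Tao \cite{Tao1} has asked for monotonicity formulas which
depend less on the stress-energy tensor.

Our main result, Theorem \ref{main}, says that no local formula is missed. Let
$n\geq3$, and let $V$ be a polynomial of degree at least three whose leading
part does not split into independent groups of fields. Then {\em every monotone
current, of any order, is locally an algebraic observable form plus an exact
form}. The metric, the number of fields and the sign of $V$ are arbitrary, and
the current is only assumed to be smooth.

For the equality $dF=0$ there is a well developed formal theory, see
\cite{Olv}, \cite{AnB}, \cite{BGG}. It works near one jet at a time. An
inequality cannot be treated in that way: higher order monotone currents exist
on every bounded range of values of $u$, and for the sine-Gordon equation they
exist globally, in all dimensions (Example 2). We must therefore use large
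fields, where nothing is known about the size of the current. The main new
idea is that monotonicity itself provides the missing bound. The value of $F$
on a small wave packet lies between its values in the past and in the future,
when the packet has dispersed. By locality the dispersed wave can be cut into
new packets, and the argument repeated. After finitely many rounds the
amplitude is so small that Taylor's formula applies. We conclude by testing the
resulting quadratic approximation on resonant waves. This last idea goes back
to Coleman and Mandula \cite{CM} and to Zakharov and Schulman \cite{ZS}.

In practice one also combines several observables nonlinearly, for instance
through the inequalities of Sobolev and Gronwall. This second point of view is
the subject of Section 4, for the equation $u_{tt}-\Delta u+u^p=0$ with $p$
odd. Theorem \ref{barrier} shows that in the energy-critical and supercritical
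cases {\em any finite list of evolution laws of polynomial observables is
satisfied exactly by some curve in phase space which blows up in finite time}.
Tao \cite{Tao2} obtained a different obstruction to regularity proofs, by
designing supercritical systems which blow up; for recent work on blow-up for
scalar equations see \cite{SWZ}, \cite{CIP}. Here the equation is kept, the list
of identities is arbitrary, and all critical and supercritical odd powers are
covered. The proof uses a convex duality similar to the one in the method of
auxiliary functions \cite{TGD}.

These results have limits. Theorem \ref{main} concerns pointwise inequalities
and leaves the case $n=2$ open. Functionals built from general nonlocal kernels
are not covered by either theorem. Finally Theorem \ref{barrier} does not assert
that true solutions blow up. For the critical equation they do not \cite{SS},
and the proof uses dispersive estimates and identities on all light cones.

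\subsection{Notations}
We set $d:=n-1$. Greek indices run from $0$ to $d$, repeated indices are
summed, and $\alpha$ is a spatial multi-index. In coordinates
$\mathsf{x}=(t,x)$ we write $\omega$ for the coordinate volume form and
$\omega_\mu$ for its interior product with $\partial_\mu$. A covector is written
$\eta=(\eta_0,\eta')$. The notation $a\lesssim b$ means $a\leq Cb$, where $C$
may depend on the number of derivatives involved but not on the large
parameters $\lambda$ and $L$ used below.

\section{Basic facts about currents}
\subsection{The field equation}
Let $({\cal X},g)$ be a Lorentzian manifold of signature $(-,+,\dots,+)$. The
fields are maps $u:{\cal X}\to\R^N$, and the Lagrangian is
${\cal L}=-\frac12\nabla^\mu u\cdot\partial_\mu u-V(u)$. The potential $V$ is a
polynomial of degree $p+1\geq3$. We denote by $W$ its homogeneous part of degree
$p+1$, and we set $\beta:=2/(p-1)$.

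\begin{defi}
The interaction is {\bf indecomposable} if there is no orthogonal splitting
$\R^N=A\oplus B$, with $A,B\neq0$, such that $W(a+b)=W(a)+W(b)$ for all
$a\in A$, $b\in B$.
\end{defi}
This always holds for $N=1$. It holds for $W=|u|^4$ and every $N$.

We work in a box ${\cal U}$ of Gaussian coordinates, in which
$g=-dt^2+\gamma_{ij}(t,x)dx^idx^j$. Then (\ref{eq}) reads $E=0$, where
\[
E:=-\Box u+\nabla V(u)
=u_{tt}-\gamma^{ij}\partial_i\partial_ju+b^\mu\partial_\mu u+\nabla V(u).
\]
For Cauchy data $\bu=(u,v)$ we assign the order $|\alpha|$ to
$\partial^\alpha u$ and the order $|\alpha|+1$ to $v_\alpha:=\partial^\alpha v$.
The quantities of order $\leq k$ form the {\em Cauchy jet} $j^k\bu$, which
ranges over a vector space $Z_k$. A {\em local function of order} $\leq k$ is a
smooth function on the whole of ${\cal U}\times Z_k$. We evaluate it on a field
$u$ by taking $v=u_t$. On solutions, the Cauchy jet and the full space-time jet
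of the same order determine each other. By local existence, every point of
${\cal U}\times Z_k$ is attained by a solution.

\subsection{Monotone currents}
\begin{defi}
A {\bf current} is an $(n-1)$-form $F=J^\mu\omega_\mu$ whose coefficients are
local functions. Its {\bf bulk term} is the local function $K$ such that
$dF=K\omega$ along all solutions. The current is {\bf monotone} if $K\geq0$.
\end{defi}

{\bf Example 1} --- {\em Algebraic observable forms} --- Let
${\cal N}={\cal X}\times\R^N$. Up to closed forms, the algebraic observable forms
on $\Lambda^nT^*{\cal N}$ are the sums $P_\xi+\zeta$, where $\zeta$ is an
$(n-1)$-form on ${\cal N}$ and $P_\xi$ is the interior product of the
Poincar\'e--Cartan form with a vector field
$\xi=X^\mu\partial_\mu+Y^a\partial/\partial u^a$ on ${\cal N}$
\cite[\S5.2]{HK}. Along a solution, lifted to the zero level of the covariant
Hamiltonian,
\begin{equation}\label{Pxi}
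P_\xi=\sqrt{|g|}\,\bigl(T^\mu_\nu X^\nu-Y\cdot\nabla^\mu u\bigr)\omega_\mu,
\qquad T^\mu_\nu:=\nabla^\mu u\cdot\partial_\nu u+\delta^\mu_\nu{\cal L}.
\end{equation}
The reader may take (\ref{Pxi}) as a definition. For every field $u$ we have
\begin{equation}\label{dPxi}
dP_\xi=\Bigl(K_\xi+\sqrt{|g|}\,(Y-X^\nu\partial_\nu u)\cdot E\Bigr)\omega,
\end{equation}
where, with $D_\mu$ denoting the total covariant derivative,
\begin{equation}\label{Kxi}
K_\xi=\sqrt{|g|}\,\bigl(T^\mu_\nu D_\mu X^\nu-D_\mu Y\cdot\nabla^\mu u
-Y\cdot\nabla V\bigr).
\end{equation}
The energy, virial and Morawetz identities are of this type.

{\bf Example 2} --- {\em A monotone current of second order} --- Consider the
equation $u_{tt}-\Delta u+\sin u=0$. Put $\phi=\partial_1u$ and
$\rho=\frac12(\phi_t^2+|\nabla\phi|^2+\phi^2)$. Then
\[
\partial_t\rho-{\rm div}(\phi_t\nabla\phi)=(1-\cos u)\phi\phi_t\geq-2\rho .
\]
Hence $J=e^{3t}(\rho,-\phi_t\nabla\phi)$ satisfies $K\geq e^{3t}\rho$. The same
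construction works for any potential on a range of values of $u$ where its
Hessian is bounded.

\subsection{The multiplier of a current}
The {\em multiplier} of $F$ is the variational derivative
\[
Q:=\sum_\alpha(-\partial)^\alpha\frac{\partial J^0}{\partial v_\alpha},
\]
a local function with values in $\R^N$. For an arbitrary field $u$ the chain rule
gives $\partial_\mu J^\mu=K+\sum_\alpha(\partial J^0/\partial v_\alpha)\cdot
\partial^\alpha E$. Integrating by parts we get
\begin{equation}\label{off}
\partial_\mu\widetilde J^\mu=K+Q\cdot E,
\end{equation}
where $\widetilde J$ depends on a finite jet of $u$ and equals $J$ on solutions.

For $a\in\R^N$ we denote by $a\eta^k\in Z_k$ the jet whose components of order $k$
are $a\eta'^\alpha$ ($|\alpha|=k$) and $a\eta_0\eta'^\alpha$ ($|\alpha|=k-1$), the
other components being zero. We shall use the following fact:
\begin{equation}\label{span}
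\hbox{the jets $a\eta^k$ with $\eta$ null span all components of order $k$.}
\end{equation}
Indeed, if $A$ and $B$ are polynomials and $A(\eta')\pm|\eta'|_\gamma B(\eta')=0$
for both signs, then $A=B=0$. If $Q$ has order $\leq s$, its {\em symbol} at a
given jet is the $N\times N$ matrix defined by $\sigma(\eta)a:=dQ(a\eta^s)$.

\begin{lemm}\label{symb}
Suppose that $K$ has order $\leq k$ and $Q$ has order $\leq s$, with $k,s\geq1$.
Then at every jet:
\begin{enumerate}
\item[(i)] if $s\geq2k-1$, then $\sigma(\eta)^T=(-1)^{s+1}\sigma(\eta)$;
\item[(ii)] if $s=2k-2$, then $d^2K(a\eta^k,a\eta^k)=0$ for all null $\eta$;
\item[(iii)] if $k=s=1$, then $Q$ is affine in the first derivatives of $u$.
\end{enumerate}
\end{lemm}
{\em Proof} --- By (\ref{off}), all variations of $\int(K+Q\cdot E)\omega$ in
compactly supported directions vanish. They are multilinear, so we may use
complex directions. Take the second variation at a solution, in the directions
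$a\chi e^{i\lambda\eta\cdot\mathsf{x}}$ and $b\chi e^{-i\lambda\eta\cdot\mathsf{x}}$,
with $\chi\in C^\infty_c$. It is a polynomial in $\lambda$. The leading
contributions of $K$ and of $Q\cdot E$ are respectively
\[
\lambda^{2k}\!\int\chi^2\,d^2K(a\eta^k,b\eta^k)\,\omega,\qquad
i^s\lambda^{s+2}\!\int\chi^2g(\eta,\eta)
\bigl(\sigma a\cdot b+(-1)^s\sigma b\cdot a\bigr)\omega .
\]
Since $\chi$ is arbitrary, (i) and (ii) follow.

For (iii) take the third variation in the directions
$a_l\chi e^{i\lambda\eta_l\cdot\mathsf{x}}$, where $\eta_1+\eta_2+\eta_3=0$. The
coefficient of $\lambda^4$ gives
\[
\sum_{\rm cyclic}g(\eta_3,\eta_3)\,d^2Q(a_1\eta_1,a_2\eta_2)\cdot a_3=0 .
\]
If $\eta_1,\eta_2$ are null and not parallel, then $\eta_3$ is not null. So
$d^2Q(a_1\eta_1,a_2\eta_2)=0$. We conclude by continuity and (\ref{span}). \bbox

\section{The ``pointwise'' point of view}
\begin{theo}\label{main}
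Assume that $n\geq3$ and that the interaction is indecomposable. Let $F$ be a
monotone current of any order over an open subset of ${\cal X}$. Then each point
of this subset has a neighborhood ${\cal U}$ over which, along all solutions,
\[
F=P_\xi+\zeta+dS .
\]
Here $\xi=X^\mu(\mathsf{x})\partial_\mu+Y^a(\mathsf{x},u)\partial/\partial u^a$ is
a vector field and $\zeta$ is an $(n-1)$-form on ${\cal U}\times\R^N$, and $S$ is
an $(n-2)$-form whose coefficients are local functions. In particular the bulk
term of $F$ has order $\leq1$.
\end{theo}

\subsection{A resonance inequality}
Let $F$ be any current. Fix a point, which we take as the origin, and a solution
$u_0$ near it, with Cauchy jet $z_0(t,x)$. After a linear change of the spatial
coordinates, $\gamma_{ij}(0)=\delta_{ij}$. For a local function $h$ we denote by
$h_l(z)$ the term of degree $l$ in the Taylor expansion of
$z\mapsto h(t,x,z_0+z)$. Thus $Q_1$ is a linear differential operator acting on
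Cauchy data. If it has order $\leq s$, we write $Q_1^0$ for its part of order $s$
with coefficients frozen at the origin, and $\sigma(\eta)a:=Q_1^0(a\eta^s)$.

\begin{prop}\label{res}
Let $n\geq3$, $k\geq1$ and $s\geq2k-1$. Suppose that $Q_1$ has order $\leq s$.
Suppose also that, for all small $t$ and all smooth data $\bw$ supported near
$x=0$,
\begin{equation}\label{hyp}
\int\bigl(K(z_0+j\bw)-K_0-K_1(j\bw)-K_2(j\bw)\bigr)dx\geq-C\int|j^k\bw|^2dx .
\end{equation}
Then for every null covector $\eta\neq0$ at the origin and every trigonometric
polynomial $f:\R/2\pi\mathbb{Z}\to\R^N$,
\begin{equation}\label{mu}
\mu(f):=\frac1{2\pi}\int_0^{2\pi}\sigma(\eta)f^{(s)}\cdot\nabla W(f)\,d\theta\leq0 .
\end{equation}
\end{prop}
{\em Proof} --- {\em Step 1} --- We write an evolution law for the nonquadratic
part of the observable. Let $h:=J^0$, and let $m\geq\max(k,s)$ bound its order. Set
\[
r(z):=h(z_0+z)-h_0-h_1(z)-h_2(z),\qquad R(t,\bw):=\int r(j\bw)\,dx .
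\]
Let $u_0+w$ be a solution, with $w$ supported near $x=0$, and let $\bw=(w,w_t)$.
Then $w_{tt}$ is given by the linearized equation minus the term
\[
G(w):=\nabla V(u_0+w)-\nabla V(u_0)-\nabla^2V(u_0)w .
\]
The variational derivative of $\int(h_1+h_2)dx$ with respect to $w_t$ is
$Q_0+Q_1\bw$. Hence
\[
\frac{dR}{dt}=\int\bigl(K(z_0+j\bw)-K_0\bigr)dx-\Lambda(t,\bw)
+\int(Q_0+Q_1\bw)\cdot G(w)\,dx,
\]
where $\Lambda$ is a polynomial of degree $\leq2$ in $\bw$. As a function of the
data at time $t$, the left hand side vanishes to third order at $\bw=0$, because
$r$ does. This determines $\Lambda$. Writing $G_2$ for the quadratic part of $G$,
we obtain
\begin{equation}\label{dR}
\frac{dR}{dt}=\int\Bigl(K-K_0-K_1-K_2+Q_0\cdot(G-G_2)+Q_1\bw\cdot G\Bigr)dx .
\end{equation}

{\em Step 2} --- We rescale. Put
\[
w(t,x)=\lambda^\beta\varphi(\tau,y),\qquad(\tau,y)=(\lambda t,\lambda x),\qquad
\bphi=(\varphi,\varphi_\tau),
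\]
and $R_\lambda(\tau,\bphi):=\lambda^{d-1-s-2\beta}R(t,\bw)$. We denote by
$\|\bphi\|_j$ the norm in $H^{j+1}\times H^j$ and by $|\bphi|_j$ the norm in
$W^{j+1,\infty}\times W^{j,\infty}$. We stay in the region
${\cal D}:=\{|\tau|,|y|\leq\lambda^{1/2}\}$, on which all coefficients differ from
their values at the origin by $O(\lambda^{-1/2})$. The field equation becomes
\begin{equation}\label{resc}
\varphi_{\tau\tau}-\Delta\varphi=\lambda^{-1/2}
\bigl(c^{ij}\partial_i\partial_j\varphi+c^\mu\partial_\mu\varphi+c\varphi\bigr)
-G_\lambda(\varphi),
\end{equation}
where $G_\lambda(\varphi):=\lambda^{-\beta-2}G(\lambda^\beta\varphi)$ has no terms
of degree $<2$. All coefficients are bounded, with all their derivatives,
uniformly in $\lambda$. Since $\beta p=\beta+2$, we have
$G_\lambda(\varphi)=\nabla W(\varphi)+O(\lambda^{-\beta}|\varphi|^2)$ for
$|\varphi|\leq1$.

We insert (\ref{hyp}) in (\ref{dR}). After rescaling, the right hand side of
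(\ref{hyp}) carries a factor $\lambda^{2k-2-s}\leq\lambda^{-1}$. The term in $Q_0$
carries a factor $\lambda^{-\beta-s}$, and the term in $Q_1$ a factor $1$. So with
$\kappa:=\min(\frac12,\beta)$, every solution supported in ${\cal D}$ with
$|\varphi|\leq1$ satisfies
\begin{equation}\label{key}
\frac{d}{d\tau}R_\lambda(\tau,\bphi)\geq\int Q_1^0\bphi\cdot\nabla W(\varphi)\,dy
-C\lambda^{-\kappa}\|\bphi\|_m^2 .
\end{equation}
From now on $L$ is a large parameter, and we define $\varepsilon$ and $\lambda$ by
\[
\varepsilon:=L^{-6d-10},\qquad\lambda^{-\kappa}=\varepsilon^p .
\]
We also set ${\cal D}_\ell:=\{|\tau|,|y|\leq\lambda^{1/2}-3\ell L^2\}$.

{\em Step 3} --- We compare (\ref{resc}) with the flow ${\cal S}(\tau)$ of the flat
linear wave equation. Fix $j\geq d$. Let $\bb$ be data at time $\tau_0$, supported
in ${\cal D}_1$, with $\|\bb\|_{j+1}\leq L^{3d}\varepsilon$. We claim that for large
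$L$ the solution $\bb(\tau)$ of (\ref{resc}) exists for $|\tau-\tau_0|\leq L^2$, that
its support spreads with speed $\leq2$, and that
\begin{equation}\label{pert}
\|\bb(\tau)-{\cal S}(\tau-\tau_0)\bb\|_j\leq L^{-3d-1}\|\bb\|_{j+1}.
\end{equation}
To see this, write $\bb(\tau)=(\varphi,\varphi_\tau)$ and use the energy
\[
e^2:=\sum_{|\alpha|\leq j+1}\int\bigl(|\partial^\alpha\varphi_\tau|^2
+|\nabla\partial^\alpha\varphi|_\gamma^2+L^{-4}|\partial^\alpha\varphi|^2\bigr)dy .
\]
It satisfies $e\lesssim\|\bb(\tau)\|_{j+1}\lesssim L^2e$. Since $H^{j+1}$ is an
algebra, the energy inequality gives
$|e'|\lesssim(L^{-2}+L^2\lambda^{-1/2}+L^4e)e$ as long as $L^2e\leq1$. By continuity
$e(\tau)\lesssim e(\tau_0)$ on the whole interval. The right hand side of
(\ref{resc}) is then $O(L^{3d+4}\varepsilon\|\bb\|_{j+1})$ in $H^j$. The operator
${\cal S}(\tau)$ has norm $O(1+|\tau|)$, so Duhamel's formula loses a further factor
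$L^4$. This proves (\ref{pert}).

If $\bb$ is supported in a cube of side $3$, we also have the standard linear
estimates
\begin{equation}\label{disp}
\|{\cal S}(\tau)\bb\|_j\lesssim\log(2+|\tau|)\,\|\bb\|_j,\qquad
|{\cal S}(\tau)\bb|_j\lesssim(1+|\tau|)^{-1/2}|\bb|_{j+d+1}.
\end{equation}
The first follows from Plancherel's theorem. The second is a weak form of the
decay $|\tau|^{-(d-1)/2}$ of free waves, see \cite{Sog}. This is where we use
$d\geq2$.

{\em Step 4} --- We bound $R_\lambda$. Let $M:=3(\beta+m)+1$ and
\[
a_\ell:=\min\bigl(\varepsilon\log L,\ \lambda^{-M}L^{\ell/4}\bigr).
\]
We claim that for each integer $\ell\geq0$ there are $j_\ell\geq m$ and $C_\ell$
such that, for large $L$ and all data $\bphi$ at time $\tau$ supported in
${\cal D}_\ell$,
\begin{equation}\label{rem}
|\bphi|_{j_\ell}\leq a_\ell\quad\Longrightarrow\quad
|R_\lambda(\tau,\bphi)|\leq L(\log L)^{C_\ell}\,\varepsilon^{p-1}\|\bphi\|_{j_\ell}^2 .
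\end{equation}
For $\ell=0$ take $j_0=m$. Then $|j^m\bw|\leq1$, so $|r|\lesssim|j^m\bw|^3$ and
\[
|R_\lambda|\lesssim\lambda^{3(\beta+m)}|\bphi|_m\|\bphi\|_m^2
\leq\lambda^{-1}\|\bphi\|^2_m .
\]
This gives (\ref{rem}), since $\lambda^{-1}\leq\varepsilon^p$.

Assume the claim for $\ell$, and put $j=j_\ell$ and $j'=j_{\ell+1}:=j+d+1$. Consider
first data $\bb$ at time $\tau$, supported in ${\cal D}_{\ell+1}$ and in a cube of
side $3$, with $|\bb|_{j'}\lesssim a_{\ell+1}$. By (\ref{pert}), (\ref{disp}) and
Sobolev's inequality we have, for $|\tau'-\tau|\leq L$,
\[
\|\bb(\tau')\|_j\lesssim\log L\,\|\bb\|_{j'},\qquad
|\bb(\tau')|_j\lesssim(1+|\tau'-\tau|)^{-1/2}a_{\ell+1}.
\]
Along this solution the right hand side of (\ref{key}) is therefore at least
$-\vartheta$, where $\vartheta:=C(\log L)^{p+1}\varepsilon^{p-1}\|\bb\|_{j'}^2$.
Integrating towards the past and towards the future, we get
\[
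R_\lambda\bigl(\tau-L,\bb(\tau-L)\bigr)-L\vartheta\ \leq\ R_\lambda(\tau,\bb)\ \leq\
R_\lambda\bigl(\tau+L,\bb(\tau+L)\bigr)+L\vartheta .
\]
Since $a_{\ell+1}\leq L^{1/4}a_\ell$, we have $|\bb(\tau\pm L)|_j\leq a_\ell$ for
large $L$. The induction hypothesis applies at both ends, and so
\begin{equation}\label{piece}
|R_\lambda(\tau,\bb)|\lesssim L(\log L)^{C_\ell+p+1}\varepsilon^{p-1}\|\bb\|^2_{j'} .
\end{equation}

Now let $\bphi$ be arbitrary data supported in ${\cal D}_{\ell+1}$, with
$|\bphi|_{j'}\leq a_{\ell+1}$. Choose a partition of unity $\psi_i(y)=\psi(y-i)$,
$i\in\mathbb{Z}^d$, with $\psi\in C_c^\infty((-1,1)^d)$. For finite sets
$I\subset\mathbb{Z}^d$ put $\bphi_I:=\sum_{i\in I}\psi_i\bphi$. Inclusion and
exclusion gives
\[
R_\lambda(\tau,\bphi)=\sum_I\ \sum_{I'\subset I}(-1)^{|I\setminus I'|}
R_\lambda(\tau,\bphi_{I'}).
\]
The density of the inner sum vanishes at every point which lies outside the
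support of some $\psi_i$ with $i\in I$, because the terms then cancel in pairs.
So we may keep only those $I$ for which these supports have a common point. Each
remaining $\bphi_{I'}$ is supported in a cube of side $3$ and satisfies
$|\bphi_{I'}|_{j'}\lesssim a_{\ell+1}$. These pieces have bounded overlap, so
$\sum\|\bphi_{I'}\|_{j'}^2\lesssim\|\bphi\|_{j'}^2$. Summing (\ref{piece}) proves the
claim for $\ell+1$.

As $\lambda$ is a fixed power of $L$, there is an $\ell$, independent of $L$, for
which $a_\ell=\varepsilon\log L$. We fix this $\ell$.

{\em Step 5} --- We test (\ref{key}) on a long wave train. Let $\chi\geq0$ be a
nonzero function in $C_c^\infty(\R^d)$, and set
\[
\varphi_*:=\varepsilon\,\chi(y/L^5)\,f(\eta_0\tau+\eta'\cdot y).
\]
Since $\eta$ is null, each derivative of $(\partial_\tau^2-\Delta)\varphi_*$ has
$L^2$ norm $O(\varepsilon L^{5d/2-5})$, and its spatial Fourier transform has $L^1$
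norm $O(\varepsilon L^{-5})$. Let $\varphi$ be the solution of (\ref{resc}) with the
same data as $\varphi_*$ at $\tau=0$. By Duhamel's formula and (\ref{pert}), for
$0\leq\tau\leq L^2$ and each fixed $j$,
\[
\|\bphi-\bphi_*\|_j\lesssim\varepsilon L^{5d/2-1},\qquad
|\bphi-\bphi_*|_j\lesssim\varepsilon L^{-1}.
\]
Since $\eta'\neq0$, the right hand side of (\ref{key}) therefore equals
\[
\varepsilon^{p+1}L^{5d}\Bigl(\mu(f)\int\chi^{p+1}+o(1)\Bigr),
\]
uniformly in $\tau$. On the other hand (\ref{rem}) gives
$|R_\lambda|\lesssim L(\log L)^{C_\ell}\varepsilon^{p+1}L^{5d}$ at $\tau=0$ and at
$\tau=L^2$. Integrating (\ref{key}) between these times we find
\[
L^2\Bigl(\mu(f)\int\chi^{p+1}+o(1)\Bigr)\leq CL(\log L)^{C_\ell}.
\]
Letting $L\to\infty$ gives (\ref{mu}). \bbox

\subsection{Consequences for the symbol}
\begin{lemm}\label{alg}
Assume that the interaction is indecomposable. Let $\sigma$ be a real matrix with
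$\sigma^T=(-1)^{s+1}\sigma$, which satisfies (\ref{mu}) for all $f$. If $s\geq2$ then
$\sigma=0$. If $s=1$ then $\sigma$ is a multiple of the identity.
\end{lemm}
{\em Proof} --- The operator $\sigma\partial_\theta^s$ is skew-adjoint on the finite
dimensional space of trigonometric polynomials of a given maximal degree. Its flow
is thus recurrent. By (\ref{mu}) the mean of $W(f)$ does not increase along this
flow, so it is constant. Hence $\mu(f)=0$ for all $f$, and this polynomial identity
extends to complex $f$.

Take $f=c+\sum_{l=1}^3t_la_le^{ik_l\theta}$ with integers $k_1+k_2+k_3=0$. With
$W'''$ denoting the third derivative at $c$, the coefficient of $t_1t_2t_3$ gives
\[
k_1^sW'''(\sigma a_1,a_2,a_3)+k_2^sW'''(a_1,\sigma a_2,a_3)
+k_3^sW'''(a_1,a_2,\sigma a_3)=0 .
\]
If $s\geq2$, the polynomials $k_1^s$, $k_2^s$, $(k_1+k_2)^s$ are linearly independent.
So for $b$ in the image of $\sigma$ the Hessian of $\partial_bW$ vanishes. As
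$\partial_bW$ is homogeneous of degree $p\geq2$, it is zero. If $b\neq0$, then either
$N=1$ and $W=0$, or $W$ splits along $\R b\oplus b^\perp$. Both are excluded.

If $s=1$, then $\sigma$ is symmetric and
$W'''(\sigma a_1,a_2,a_3)=W'''(a_1,a_2,\sigma a_3)$. Let $a_1,a_3$ be eigenvectors with
different eigenvalues. Then $\partial_{a_1}\partial_{a_3}W$ is constant and homogeneous
of degree $p-1\geq1$, so it vanishes. Thus $W$ splits along any eigenspace and its
orthogonal complement, and there can be only one eigenspace. \bbox

\subsection{Proof of Theorem \ref{main}}
{\em Step 1} --- We lower the orders. Suppose that $K\geq0$ has order $\leq k$, with
$k\geq1$. Near any point of any solution we have
\[
K(z_0+z)-K_0-K_1(z)-K_2(z)\geq-C|z|^2\qquad\hbox{for all }z\in Z_k .
\]
For $|z|\leq1$ this follows from Taylor's formula, and for $|z|\geq1$ from $K\geq0$.
So (\ref{hyp}) holds.

Suppose that $Q$ has order $\leq s$, with $s\geq\max(2,2k-1)$. By Lemma \ref{symb}(i),
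Proposition \ref{res} and Lemma \ref{alg}, its symbol vanishes on null covectors at
every jet. By (\ref{span}), $Q$ has order $\leq s-1$. Iterating, we see that $Q$ has
order $\leq\max(1,2k-2)$.

If $k\geq2$, Lemma \ref{symb}(ii) now shows that $K$ is affine on every line with
direction $a\eta^k$, $\eta$ null. Being nonnegative, it is constant on these lines. By
(\ref{span}) it has order $\leq k-1$. By descending induction on $k$, both $K$ and $Q$
have order $\leq1$.

{\em Step 2} --- We identify $F$. By Lemma \ref{symb}(iii), $Q$ is affine in
$\partial u$. By Lemma \ref{symb}(i), Proposition \ref{res} and Lemma \ref{alg} with
$k=s=1$, its symbol is scalar on null covectors, hence on all covectors. So
\[
Q=\sqrt{|g|}\,(Y-X^\nu\partial_\nu u)
\]
for some vector field $\xi=(X,Y)$ on ${\cal U}\times\R^N$. By (\ref{dPxi}) and
(\ref{off}), every field $u$ satisfies
\[
d(\widetilde J^\mu\omega_\mu-P_\xi)=(K-K_\xi)\,\omega .
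\]
We use two classical facts, valid over a box ${\cal U}$. First, a Lagrangian of first
order which is a total divergence is the restriction to graphs of $d\zeta$, for some
$(n-1)$-form $\zeta$ on ${\cal U}\times\R^N$ \cite{Bet}, \cite{OS}. Second, an
$(n-1)$-form which depends on a finite jet and is closed for all fields equals $dS$,
where $S$ depends on a finite jet \cite[Theorem 4.24]{Olv}. Together they give
$\widetilde J^\mu\omega_\mu=P_\xi+\zeta+dS$. On solutions the left hand side is $F$.

{\em Step 3} --- It remains to show that $X$ does not depend on $u$. The difference
$K-K_\xi$ is a combination of minors of $\partial u$. It is therefore affine along each
line $\partial u+\varrho\,a\eta$, $\varrho\in\R$. Let $\eta$ be null. Along this line
$\eta_\mu T^\mu_\nu$ is constant, and (\ref{Kxi}) shows that $K$ is a polynomial of
degree $\leq2$ in $\varrho$. The coefficient of $\varrho^2$ is
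\[
\sqrt{|g|}\,|a|^2\,\eta^\mu\eta_\nu\Bigl(\nabla_\mu X^\nu
+\frac{\partial X^\nu}{\partial u^b}\partial_\mu u^b\Bigr).
\]
It must be nonnegative for all values of $\partial u$. Hence
$\eta_\nu\,\partial X^\nu/\partial u^b=0$ for all null $\eta$, and
$\partial X/\partial u=0$. \bbox

The theorem excludes formulas which control second derivatives. It also limits the
powers of the field which a smooth formula can control.

\begin{coro}
Let $n\geq3$, $N=1$ and $q>p+1$. No monotone current over an open set has a bulk term
with $K\geq|u|^q-C$.
\end{coro}
{\em Proof} --- Apply Theorem \ref{main}. The coefficient of $\varrho^2$ in $K$ along
$\partial u+\varrho\eta$ is nonnegative for every covector $\eta$. Taking $\eta$
timelike and then spacelike in (\ref{Kxi}), we see that $\partial Y/\partial u$ is
bounded over compact subsets of ${\cal U}$. So $|Y|\lesssim1+|u|$ there.

Let $u=A\phi(\mathsf{x}-\mathsf{c})$, where $\phi\neq0$ has small compact support and
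$A$ is large. By Stokes' theorem
$\int(K[u]-K[0])\omega=\int(K_\xi[u]-K_\xi[0])\omega$. Average this identity in
$\mathsf{c}$ against a nonnegative test function. The left hand side is at least a
positive multiple of $A^q$. On the right, the term containing the explicit derivative
$\partial Y/\partial\mathsf{x}^\mu$ is $O(A^2)$, as we see by substituting
$\mathsf{x}=\mathsf{c}+\mathsf{y}$ and integrating by parts in $\mathsf{c}$. All other
terms are $O(A^{p+1})$. This is a contradiction. \bbox

\section{The ``functional'' point of view}
\subsection{Finite families of observables}
In this section the equation is $u_{tt}-\Delta u+u^p=0$ on $\R^{1+d}$, with $N=1$ and
$p\geq3$ odd. The phase space is ${\cal P}:=C_c^\infty(\R^d)^2$, and the Hamiltonian
vector field is ${\cal V}(u,v):=(v,\Delta u-u^p)$. The energy and the momentum are
\[
{\cal H}:=\int\Bigl(\frac{v^2+|\nabla u|^2}2+\frac{u^{p+1}}{p+1}\Bigr)dx,\qquad
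\Pi:=\int v\nabla u\,dx .
\]

\begin{defi}
A {\bf polynomial observable} is a functional $H(t,\bu)=\int h(t,x,j\bu)dx$, where $h$
is a polynomial in a Cauchy jet of any order, without constant term, with coefficients
in $C^\infty(\R^{1+d})$. We set $\delta H:=dH({\cal V})$, where $dH$ is the differential
in $\bu$. A smooth curve $\bu(t)$ in ${\cal P}$ {\bf obeys} $H$ if
\[
\frac{d}{dt}H(t,\bu(t))=(\partial_tH+\delta H)(t,\bu(t)).
\]
\end{defi}
This is the dynamical law $dF=\{{\cal H},F\}\omega$ of \cite{HK}, integrated over a
slice. It says that the {\em defect} $dH(\dot\bu-{\cal V}(\bu))$ vanishes. Solutions
obey all observables.

\begin{theo}\label{barrier}
\begin{enumerate}
\item[(i)] If $(d-2)p<d+2$, there are three polynomial observables such that $\sup|u|$
is bounded along every curve which obeys them on a bounded interval $[t_0,T)$.
\item[(ii)] If $(d-2)p\geq d+2$, then for any polynomial observables $H_1,\dots,H_m$
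there is a smooth curve on a bounded interval $[t_0,T)$ which obeys all of them, has
bounded energy, is supported in a fixed ball, and satisfies $\sup|u(t)|\to\infty$ as
$t\to T$.
\end{enumerate}
\end{theo}

\begin{coro}
If $(d-2)p\geq d+2$, there is no $C^1$ function $\Phi(t,H_1,\dots,H_m)$ of finitely many
polynomial observables which is nonincreasing along all solutions and whose sublevel
sets bound $\sup|u|$, locally uniformly in $t$.
\end{coro}
{\em Proof} --- By local existence,
$\partial_t\Phi+\sum\partial_i\Phi\,(\partial_tH_i+\delta H_i)\leq0$ at every $(t,\bu)$.
So $\Phi$ is also nonincreasing along the curve of Theorem \ref{barrier}(ii). \bbox

\subsection{A self-similar profile}
In this paragraph $(d-2)p\geq d+2$, that is $2\beta+2-d\leq0$. In particular $d\geq3$.
Let ${\cal A}$ be the space of polynomial observables whose coefficients are polynomials
in $x$, independent of $t$. Set
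\[
\bu_\lambda(x):=\bigl(\lambda^\beta u(\lambda x),\lambda^{\beta+1}v(\lambda x)\bigr).
\]
We say that $H$ has {\em weight} $\nu$ if $H(\bu_\lambda)=\lambda^\nu H(\bu)$. This grades
${\cal A}$, and $\delta$ raises weights by one. We denote by ${\cal A}_+$ the span of the
elements of weight $\geq0$. The energy and the momentum have weight $2\beta+2-d\leq0$. An
integration by parts shows that linear functionals have weights $\leq\beta+1-d<0$. So
elements of ${\cal A}_+$ have no linear part.

Translations commute with $\delta$. If $H$ has weight $\nu$, then
\begin{equation}\label{trans}
H(\bu(\cdot-a))=H(\bu)+\sum_{\alpha\neq0}a^\alpha H^\alpha(\bu),
\end{equation}
where the sum is finite and $H^\alpha$ has weight $\nu+|\alpha|$.

\begin{lemm}\label{liou}
If $H\in{\cal A}_+$ and $\delta H\geq0$ on ${\cal P}$, then $H$ is a linear combination of
${\cal H}$ and the components of $\Pi$. In particular $\delta H=0$ and $H$ has weight $0$.
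\end{lemm}
{\em Proof} --- Assume first that $H$ is translation invariant. Its variational
derivatives do not depend on $x$, so it has a density $h$ which does not depend on $x$
and has no linear part. Write $H^{[l]}$ for the part of degree $l$ in $\bu$, and
$\delta_0$ for the derivative along the free wave flow. Small data give
$\delta_0H^{[2]}\geq0$. By Plancherel's theorem, along a free wave $H^{[2]}$ is a constant
plus a term ${\rm Re}\int e^{2it|\eta'|}c(\eta')d\eta'$, with $c\in L^1$ because $d\geq3$.
It thus has the same limit as $t\to\pm\infty$. Hence $\delta_0H^{[2]}=0$.

Apply Proposition \ref{res} to $J=(h,0)$ and $u_0=0$. Here $\int K\,dx=\delta H\geq0$, while
$K_0=K_1=0$ and $\int K_2\,dx=0$. So (\ref{hyp}) holds with $C=0$ and $k=1$. The proof of
Lemma \ref{symb}(i) applies to $Q_1$, since $K$ contributes nothing to the second
variation. By Lemma \ref{alg} and (\ref{span}), $Q_1$ has order $\leq1$, say
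$Q_1\bu=av+b\cdot\nabla u+cu$.

Let $H':=H-a{\cal H}-b\cdot\Pi$, so that $\delta H'\geq0$. Its quadratic part is
$c\int uv\,dx$ plus a functional of $u$ alone. This part is conserved by the free flow,
which forces it to vanish. If $H'\neq0$, its lowest part $H'^{[l]}$ has $l\geq3$ and
satisfies $\delta_0H'^{[l]}\geq0$. Along a free wave $H'^{[l]}$ tends to $0$ as
$t\to\pm\infty$, because all derivatives of the wave are bounded in $L^2$ and decay in
$L^\infty$. So $H'^{[l]}=0$, a contradiction.

For a general $H\neq0$, let $D$ be the degree of $H(\bu(\cdot-a))$ in $a$. The part of
degree $D$, evaluated at a suitable $a$, is a nonzero translation invariant functional
$\widehat H$ whose weights are all $\geq D$. Sending $a$ to infinity along a ray gives
$\delta\widehat H\geq0$. By the first case $\widehat H$ has weight $0$. So $D=0$, and $H$
is translation invariant. \bbox

\begin{lemm}\label{prof}
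Let ${\cal B}\subset{\cal A}_+$ be a finite dimensional graded subspace. There exist $c>0$
and $\bU=(U,U')\in{\cal P}$, with $U\neq0$, such that
\begin{equation}\label{ss}
\delta B(\bU)=c\,\nu\,B(\bU)\qquad\hbox{for every $B\in{\cal B}$ of weight }\nu .
\end{equation}
\end{lemm}
{\em Proof} --- By (\ref{trans}) we may enlarge ${\cal B}$ so that it is invariant under
translations and $\delta{\cal B}\neq0$. Choose homogeneous $B_1,\dots,B_q$, ordered by
weight, such that the $\delta B_i$ form a basis of $\delta{\cal B}$. By Lemma \ref{liou} the
kernel of $\delta$ in ${\cal B}$ has weight $0$. So it is enough to solve (\ref{ss}) for the
$B_i$. Set
\[
\Psi:=(\delta B_1,\dots,\delta B_q):{\cal P}\longrightarrow\R^q .
\]
We shall find a zero $\bU_0$ of $\Psi$, with nonzero first component, at which $d\Psi$ is
onto. The implicit function theorem, on a $q$-dimensional affine subspace through $\bU_0$,
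then solves (\ref{ss}) for small $c>0$.

{\em Step 1} --- We find a finite list of data whose values under $\Psi$ add up to zero.
The components of $\Psi$ are linearly independent and vanish at $0$, so the images of the
differentials of $\Psi$ together span $\R^q$. Hence the map
$(\bu_1,\dots,\bu_q)\mapsto\sum\Psi(\bu_i)$ is a submersion at some point. After a small
perturbation, the first component of $\bu_1$ is nonzero there. The values taken at nearby
points with both properties contain an open ball $O$.

By Lemma \ref{liou}, no nonzero linear form is nonnegative on $\Psi({\cal P})$. So the convex
cone generated by $\Psi({\cal P})$ is $\R^q$. Write the opposite of the center of $O$ as a
nonnegative combination of values $\Psi(\bu'_l)$, and approximate the coefficients by
rationals $n_l/n_0$. We obtain $y\in O$ with
\[
n_0\,y+\sum n_l\Psi(\bu_l')=0 .
\]
Take $n_0$ copies of the $q$-tuple which gives $y$, and $n_l$ copies of each $\bu'_l$. This
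is a list $\bu_1,\dots,\bu_I$ at which $\sum\Psi(\bu_i)$ vanishes and has a surjective
differential.

{\em Step 2} --- We assemble the list into a single element of ${\cal P}$. By (\ref{trans}),
$\Psi(\bu(\cdot-a))=\rho(a)\Psi(\bu)$, where $\rho(a)$ is triangular with ones on the
diagonal, and is a polynomial in $a$ of degree at most some $D\geq2$. Inscribe $I$ regular
$(D+1)$-gons, with disjoint sets of vertices $A_i$, in one circle of $\R^d$. The mean of
$\rho$ over each $A_i$ equals its mean $\bar\rho$ over the circle. The matrix $\bar\rho$ is
again triangular with ones on the diagonal, so it is invertible. Put
\[
\bU_0:=\sum_i\sum_{a\in A_i}\bu_i(\cdot-a).
\]
If the figure is dilated enough, these translates have disjoint supports, and this remains
true when the $\bu_i$ vary in finitely many given directions. Then
$\Psi(\bU_0)=(D+1)\bar\rho\sum\Psi(\bu_i)$. So $\Psi(\bU_0)=0$ and $d\Psi$ is onto at
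$\bU_0$. \bbox

\subsection{Proof of Theorem \ref{barrier}}
{\em Case} (i) --- Here $d\leq2$, or $d=p=3$. Take ${\cal H}$, $\int u^2dx$ and
$H_3:=\int(|\nabla v|^2+|\Delta u|^2)dx$. Along a curve which obeys the first two,
$\|u\|_{H^1}$ stays bounded. By the inequalities of H\"older and Sobolev,
\[
\delta H_3=-2p\int u^{p-1}\nabla u\cdot\nabla v\,dx
\lesssim\|u\|_{L^{3(p-1)}}^{p-1}\|\nabla u\|_{L^6}\|\nabla v\|_{L^2}\lesssim1+H_3 .
\]
So $u$ is bounded in $H^2$, hence in $L^\infty$.

{\em Case} (ii) --- The curve will be the sum of a self-similar bubble and of a bounded
correction supported elsewhere.

{\em Step 1} --- We prepare the correction. Choose a time $T$ and an open ball $\Omega$ which
maximize the rank $q$ of the functionals $H_i(T,\cdot)$ restricted to data supported in
$\Omega$. Say that $H_1,\dots,H_q$ are independent there. Their variational derivatives are
then linearly independent functions of the point $x\in\Omega$ and of the Cauchy jet. So there
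are $q$ evaluations of these functions, each at one point, one jet and one of the two
components, with nonzero determinant. By continuity we can make the $q$ points distinct.
Choose data $\bw_0$ having these jets at these points, and data $\bw_1,\dots,\bw_q$
approximating the corresponding Dirac masses, all supported in $\Omega$. Then the matrix
\[
\bigl(dH_i(T,\bw_0)\,\bw_l\bigr)_{1\leq i,l\leq q}
\]
is invertible. In particular $H_1,\dots,H_q$ remain independent for $t$ near $T$. By
maximality, every other $H_i(t,\cdot)$ is a linear combination of them on each ball containing
$\Omega$, hence on ${\cal P}$. At a fixed time the defect is linear in $H(t,\cdot)$. So it is
enough to obey $H_1,\dots,H_q$.

{\em Step 2} --- We construct the bubble. Place the origin outside $\overline\Omega$. Expand the
coefficients of the $H_i$ in $x$ at the origin, up to a large order $M$. Each $H_i$ becomes a
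finite combination of homogeneous elements of ${\cal A}$, with coefficients smooth in $t$, plus
a remainder whose coefficients are $O(|x|^M)$. Let ${\cal B}$ be spanned by those elements which
have weight $\geq0$. Take $c$ and $\bU$ from Lemma \ref{prof}, and set
\[
\lambda(t):=\frac1{c\,(T-t)} .
\]
Since $\dot\lambda=c\lambda^2$, the defect along $\bU_{\lambda(t)}$ of an element $B$ of weight
$\nu$ is
\[
\lambda^{\nu+1}\bigl(c\,\nu B(\bU)-\delta B(\bU)\bigr).
\]
For the elements in our expansion, it vanishes if $\nu\geq0$ and is integrable up to $T$ if
$\nu<0$. The bubble is supported in $|x|\lesssim\lambda^{-1}$. So the defects of the remainders
are $O(\lambda^{M_0-M})$, where $M_0$ depends only on $p$ and on the degrees and orders of the
$H_i$. We take $M\geq M_0$. The defect $e_i(t)$ of each $H_i$ along the bubble is then integrable
up to $T$.

{\em Step 3} --- We cancel these defects. Let $\bw(t):=\bw_0+\sum_l a_l(t)\bw_l$, where
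$a(t_0)=0$ and
\[
\sum_{l=1}^q\bigl(dH_i(t,\bw)\,\bw_l\bigr)\,\dot a_l=\delta H_i(t,\bw)-e_i(t),
\qquad1\leq i\leq q .
\]
For $a$ small and $t$ near $T$ this is a regular system of ordinary differential equations, with
$|\dot a|\lesssim1+|e(t)|$. If $t_0$ is close to $T$, its solution exists and stays small on
$[t_0,T)$, and the bubble does not meet $\Omega$. Defects add over disjoint supports. Hence
\[
\bu(t):=\bU_{\lambda(t)}+\bw(t)
\]
obeys all the $H_i$. Its energy is $\lambda^{2\beta+2-d}{\cal H}(\bU)+{\cal H}(\bw)$, which is
bounded, and $\sup|u(t)|\geq\lambda(t)^\beta\sup|U|\to\infty$. \bbox

\begin{thebibliography}{99}
\bibitem{AnB} S. Anco, G. Bluman, {\em Direct construction method for conservation laws of
partial differential equations I}, European J. Appl. Math. 13 (2002), 545--566.
\bibitem{AB} L. Andersson, P. Blue, {\em Hidden symmetries and decay for the wave equation on
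the Kerr spacetime}, Ann. of Math. 182 (2015), 787--853.
\bibitem{Bet} D. Betounes, {\em Extension of the classical Cartan form}, Phys. Rev. D 29 (1984),
599--606.
\bibitem{BGG} R. Bryant, P. Griffiths, D. Grossman, {\em Exterior differential systems and
Euler--Lagrange partial differential equations}, arXiv:math/0207039.
\bibitem{CIP} M. Cadiot, A. Ionescu, S. Palasek, {\em Finite-time blow-up for the real-valued
defocusing energy-supercritical NLW}, arXiv:2610.06678.
\bibitem{CM} S. Coleman, J. Mandula, {\em All possible symmetries of the S matrix}, Phys. Rev.
159 (1967), 1251--1256.
\bibitem{Fri} K. O. Friedrichs, {\em Symmetric positive linear differential equations}, Comm.
Pure Appl. Math. 11 (1958), 333--418.
\bibitem{GS} H. Goldschmidt, S. Sternberg, {\em The Hamilton--Cartan formalism in the calculus
of variations}, Ann. Inst. Fourier 23 (1973), 203--267.
\bibitem{HK} F. H\'elein, J. Kouneiher, {\em The notion of observable in the covariant
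Hamiltonian formalism for the calculus of variations with several variables}, Adv. Theor. Math.
Phys. 8 (2004), 735--777.
\bibitem{Kij} J. Kijowski, {\em A finite-dimensional canonical formalism in the classical field
theory}, Comm. Math. Phys. 30 (1973), 99--128.
\bibitem{Mor} C. Morawetz, {\em Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy.
Soc. London A 306 (1968), 291--296.
\bibitem{Olv} P. Olver, {\em Applications of Lie groups to differential equations}, 2nd ed.,
Springer, 1993.
\bibitem{OS} P. Olver, J. Sivaloganathan, {\em The structure of null Lagrangians}, Nonlinearity
1 (1988), 389--398.
\bibitem{SWZ} F. Shao, D. Wei, Z. Zhang, {\em On blow-up for the supercritical defocusing
nonlinear scalar wave equation}, arXiv:2610.19757.
\bibitem{SS} J. Shatah, M. Struwe, {\em Regularity results for nonlinear wave equations}, Ann.
of Math. 138 (1993), 503--518.
\bibitem{Sog} C. Sogge, {\em Lectures on non-linear wave equations}, 2nd ed., International
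Press, 2008.
\bibitem{Tao1} T. Tao, {\em Global behaviour of nonlinear dispersive and wave equations},
arXiv:math/0608293.
\bibitem{Tao2} T. Tao, {\em Finite time blowup for a supercritical defocusing nonlinear wave
system}, arXiv:1602.08059.
\bibitem{TGD} I. Tobasco, D. Goluskin, C. Doering, {\em Optimal bounds and extremal trajectories
for time averages in nonlinear dynamical systems}, Phys. Lett. A 382 (2018), 382--386.
\bibitem{ZS} V. Zakharov, E. Schulman, {\em Degenerative dispersion laws, motion invariants and
kinetic equations}, Physica D 1 (1980), 192--202.
\end{thebibliography}
\end{document}
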